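\documentclass[12pt,reqno]{amsart}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}

\title{On the Grunwald problem for wreath products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Grunwald problem asks whether a finite group is the Galois group of an extension of a number field with finitely many prescribed completions. The answer is expected to be positive at the places which do not divide the order of the group. We prove this, over every number field, for the wreath product $G \wr S_n$ of an arbitrary finite group $G$, as soon as $n$ exceeds a bound which depends only on $G$. This solves the problem for $G$ itself if $G$ is only required to be the automorphism group of an extension of degree $n|G|$. We then determine the automorphism groups of the maximal subfields of division algebras over any number field. Over $\Q$, they are exactly the groups with metacyclic Sylow subgroups, which is the analogue for automorphism groups of Schacher's conjecture.
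\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Let $k$ be a number field, $S$ a finite set of places of $k$, and $\Gamma$ a finite group. The Grunwald problem asks whether Galois extensions of the completions $k_v$ ($v \in S$), with groups contained in $\Gamma$, always come from a single Galois extension of $k$ with group $\Gamma$. In cohomological terms, one asks whether
\begin{equation} \label{eq:res}
H^1(k, \Gamma) \longrightarrow \prod_{v \in S} H^1(k_v, \Gamma)
\end{equation}
is surjective. Wang showed that this fails for $k = \Q$, $\Gamma = \Z/8\Z$ and $S = \{2\}$ (see \cite{Wan50}). The {\it tame Grunwald problem}, formulated by Demarche, Lucchini Arteche and Neftin \cite{DLAN17}, is the case where no finite place in $S$ divides $|\Gamma|$. A positive answer is predicted by Colliot-Th\'el\`ene's conjecture on the Brauer--Manin obstruction, and would imply that $\Gamma$ is a Galois group over $k$.

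The answer is known to be positive for abelian groups (Grunwald--Wang), for solvable groups of order prime to the number of roots of unity in $k$ (Neukirch \cite{Neu79}), for iterated semidirect products of abelian groups \cite{Har07, DLAN17}, for supersolvable groups (Harpaz--Wittenberg \cite{HW20}) and, by recent work of Demeio \cite{Dem26}, for all solvable groups. Much less is known for non-solvable groups. The main source of examples is Saltman's theorem \cite{Sal82} on groups with a generic extension, such as $S_n$. For a regular Galois group over $k$, D\`ebes and Ghazi \cite{DG12} can prescribe unramified completions at all sufficiently large places.

For an arbitrary finite group $G$, the known results enlarge the base field. Moret-Bailly \cite{MB90} realizes $G$, with prescribed completions, over some finite extension of $k$ in which the places of $S$ split completely (see also \cite{Cal12}), and Harpaz and Wittenberg \cite{HW20} prove the analogue of Colliot-Th\'el\`ene's conjecture for zero-cycles on $\mathrm{SL}_N/G$. In both cases, the degree of the extension of $k$ depends on the local data. In another direction, E. Fried and Koll\'ar \cite{FK78} show that $G$ is the automorphism group of a number field which need not be normal over $\Q$. See \cite{LP18} for Hilbertian base fields and \cite{Ent24} for extensions with few ramified places.

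\subsection{Number fields with specified completions} \label{ssec:intro_1}

In \S\ref{sec:proof_1}, we solve the tame Grunwald problem for the groups $G \wr S_n = G^n \rtimes S_n$, with $G$ arbitrary and $n$ large. By a {\it $G$-algebra}, we mean a Galois algebra with group $G$ (see \S\ref{ssec:prelim_1}).

\begin{theorem} \label{thm:1}
For every finite group $G$, there is an integer $n_0(G)$ with the following property. Let $n \geq n_0(G)$, let $k$ be a number field, and let $S$ be a finite set of places of $k$ which contains no finite place dividing $|G|$.

\vspace{0.5mm}

\noindent
{\rm (1)} For $\Gamma = G \wr S_n$, the map \eqref{eq:res} is surjective. Moreover, every element of its target comes from a Galois field extension of $k$ with group $\Gamma$.

\vspace{0.5mm}

\noindent
{\rm (2)} For $v \in S$, let $K_v$ be an \'etale $k_v$-algebra of degree $n$ and $E_v$ a $G$-algebra over $K_v$. There is a field extension $E/k$ of degree $n|G|$ with $\Aut(E/k) = G$ such that $E \otimes_k k_v$ is $G$-equivariantly isomorphic to $E_v$ for every $v \in S$.
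\end{theorem}

The bound $n_0(G)$ depends neither on $k$ nor on $S$, so that (1) is a statement about a fixed group. In particular, every finite simple group is a composition factor of a group for which the tame Grunwald problem has a positive answer over all number fields. The set $S$ may contain archimedean places, and places dividing $n!$ but not $|G|$. The places dividing $|G|$ have to be excluded, since $\Z/8\Z$ is a retract of $\Z/8\Z \wr S_n$. For $n=1$, statement (2) would be the tame Grunwald problem for $G$, which remains open.

The proof produces one $G \wr S_n$-torsor over a rational variety whose fibres give all the required local algebras. We first build a $G$-torsor in two variables, by the patching argument of Harbater, Hartmann and Krashen \cite[\S4]{HHK11}. That two variables are enough to account for tame local extensions is an idea of K\"onig and Neftin \cite{KN22}. We then specialize one variable close to a point where the torsor is known, and keep control of the completions by Krasner's lemma, as in \cite[Lemma 3.1]{Leg21}. This variable ranges over a curve which need not be rational, and we specialize it along a complete linear system of degree $n$. Theorems of Brauer and Birch on forms in many variables make this last step uniform in the local field.

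\subsection{Application to division algebras} \label{ssec:intro_2}

Following Schacher \cite{Sch68}, call a finite extension $E/k$ {\it adequate} if $E$ is a maximal subfield of a finite-dimensional division algebra with center $k$. Schacher showed that the group of an adequate Galois extension of $\Q$ has metacyclic Sylow subgroups, and conjectured that every such group occurs. This is known for solvable groups (Sonn \cite{Son83}) and for some non-solvable groups (see, e.g., \cite{CS81, FV87, Fei02}).

Say that a $p$-group $P$ satisfies {\it Liedahl's condition over $k$} (see \cite{Lie94, Nef13}) if it has generators $\sigma, \tau$ with $\sigma \tau \sigma^{-1} = \tau^r$ such that, if $e$ denotes the order of $\tau$, then $\zeta_e \mapsto \zeta_e^r$ defines an element of $\Gal(k(\zeta_e)/k)$. For $k=\Q$, this only means that $P$ is metacyclic. In \S\ref{sec:proof_2}, we prove:

\begin{theorem} \label{thm:2}
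For a number field $k$ and a finite group $G$, the following are equivalent:

\vspace{0.5mm}

\noindent
{\rm (1)} there is an adequate extension $E/k$ with $\Aut(E/k) \cong G$,

\vspace{0.5mm}

\noindent
{\rm (2)} for every prime number $p$ which lies under only one place of $k$, the Sylow $p$-subgroups of $G$ satisfy Liedahl's condition over $k$.

\vspace{0.5mm}

\noindent
If all Sylow subgroups of $G$ satisfy Liedahl's condition over $k$, then one may require $[E:k] = n|G|$, for any given $n \geq n_0(G)$.
\end{theorem}

Thus the automorphism groups of adequate extensions of $\Q$ are exactly the groups with metacyclic Sylow subgroups. Schacher's conjecture, which we do not prove, is the assertion that $n=1$ is allowed as well.

\section{Preliminaries on torsors and division algebras} \label{sec:prelim}

Apart from residue fields, all fields have characteristic zero. A {\it local field} is $\R$, $\CC$, or a {\it $p$-adic field}, i.e., a finite extension of $\Q_p$. It is {\it prime to} an integer $m$ if it is archimedean or if its residue characteristic does not divide $m$. We write $\Res$ for Weil restriction.

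\subsection{Torsors} \label{ssec:prelim_1}

Let $G$ be a finite group. A {\it $G$-algebra} over a ring $K$ is the ring of functions of a $G$-torsor over $\Spec K$. For a field $L$, the set $H^1(L,G)$ of isomorphism classes of $G$-algebras over $L$ is the set of conjugacy classes of continuous homomorphisms $\Gal(\overline{L}/L) \rightarrow G$. The {\it group} of a $G$-algebra over $L$ is the image of such a homomorphism.

Giving a $G \wr S_n$-torsor over a scheme $X$ amounts to giving a finite \'etale cover $Z \rightarrow X$ of degree $n$ and a $G$-torsor over $Z$. In particular, $H^1(L, G \wr S_n)$ classifies the pairs $(K,E)$, where $K$ is an \'etale $L$-algebra of degree $n$ and $E$ is a $G$-algebra over $K$.

We write $\mathcal{T}_x$ for the fibre of a torsor $\mathcal{T}$ at a point $x$. If $L$ is complete for a non-trivial absolute value and $\mathcal{T}$ is a $G$-torsor over a smooth $L$-variety $X$, then the class of $\mathcal{T}_x$ in $H^1(L,G)$ is a locally constant function of $x \in X(L)$. This form of {\it Krasner's lemma} follows from the inverse function theorem, applied to the \'etale $X$-scheme of isomorphisms between $\mathcal{T}$ and a fixed fibre.

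\subsection{Cyclic and metacyclic torsors} \label{ssec:prelim_2}

Let $X$ be a $\Z[1/e]$-scheme and $A$ a finite \'etale group scheme over $X$ whose geometric fibres are cyclic of order $e$. Let $I_A$ be the finite \'etale $X$-scheme of isomorphisms $\mu_e \rightarrow A$, and set $Q_A = \Res_{I_A/X} \Gm$. The kernel of the $e$-th power map of $Q_A$ is $\Res_{I_A/X} \mu_e$, which maps onto $A$ by $(\zeta_\iota)_\iota \mapsto \prod_\iota \iota(\zeta_\iota)$. By push-out, we get an exact sequence
$$1 \longrightarrow A \longrightarrow T_A \longrightarrow Q_A \longrightarrow 1,$$
in which $T_A$ is a quotient of $Q_A$, hence a torus. For a point $q$ of $Q_A$, let $\partial q$ be the fibre of $T_A$ at $q$. It is an $A$-torsor, and $\partial$ is a homomorphism which kills $e$-th powers. For $A = \Z/f\Z$, we write $Q_f$ instead of $Q_A$. We have $Q_f(R) = (\Z[\zeta_f] \otimes R)^\times$ for every $\Z[1/f]$-algebra $R$.

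A {\it metacyclic pair} in $G$ is a pair $(\sigma, \tau)$ such that $\sigma$ normalizes $\langle \tau \rangle$. For such a pair, we let $f$ and $e$ be the orders of $\sigma$ and $\tau$, we define $r \in (\Z/e\Z)^\times$ by $\sigma \tau \sigma^{-1} = \tau^r$, and we let $h$ be the order of $r$. Note that $h$ divides $f$.

Let $1 \in \Z/f\Z$ act on $\langle \tau \rangle$ as $\sigma$ does. Given a $\Z/f\Z$-torsor $\mathcal{P}$ over a $\Q$-scheme $X$, let $A(\mathcal{P})$ be the twist of $\langle \tau \rangle$ by $\mathcal{P}$. An $A(\mathcal{P})$-torsor is the same as a lift of $\mathcal{P}$ to $\langle \tau \rangle \rtimes \Z/f\Z$, and this group maps onto $\langle \sigma, \tau \rangle \leq G$. Hence, for $q \in Q_{A(\mathcal{P})}(X)$, the torsor $\partial q$ yields a $G$-torsor $[\mathcal{P}, q]$ over $X$. It is trivial if $\mathcal{P}$ and $\partial q$ are.

For $\iota \in I_{A(\mathcal{P})}(X)$ and $a \in \Gm(X)$, let $a_\iota \in Q_{A(\mathcal{P})}(X)$ be the function which equals $a$ on the section $\iota$ and $1$ elsewhere. If $X$ is the spectrum of a field and $\mathcal{P}$ is given by a character $\chi$, then $[\mathcal{P}, a_\iota]$ is given by the homomorphism
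\begin{equation} \label{eq:tame}
\omega \longmapsto \iota \big( \omega(a^{1/e})/a^{1/e} \big) \, \sigma^{\chi(\omega)}.
\end{equation}

Now, let $L$ be a $p$-adic field prime to $|G|$, with uniformizer $\pi$ and residue field $\F$. Every continuous homomorphism $\Gal(\overline{L}/L) \rightarrow G$ is tamely ramified. It therefore factors through $\Gal(L^{\rm nr}(\pi^{1/e})/L) = \mu_e \rtimes \widehat{\Z}$, where $e$ is the order of the image of inertia. Hence it has the form \eqref{eq:tame} for some metacyclic pair with $r \equiv |\F| \bmod e$, where $a = \pi$ and $\chi$ is the unramified character sending Frobenius to $1$.

\subsection{Division algebras} \label{ssec:prelim_3}

Write $N_p$ for the largest power of a prime $p$ dividing an integer $N$. The next criterion is due to Schacher \cite{Sch68}. We recall the proof, as we need it for non-normal extensions.

\begin{lemma} \label{lem:adequate}
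An extension $E/k$ of number fields of degree $N$ is adequate if and only if, for every prime $p \mid N$, there are two places $v$ of $k$ such that $N_p$ divides $[E_w:k_v]$ for all $w \mid v$.
\end{lemma}

\begin{proof}
We use the description of the Brauer group of a number field by local invariants, and the equality of period and index (see \cite[Chapter 18]{Pie82}). The extension is adequate if and only if it splits a Brauer class of order $N$. As the invariants of such a class add up to zero, at least two of them have order divisible by $N_p$, and the corresponding places are as required. Conversely, for each $p \mid N$, take the class with invariants $1/N_p$ and $-1/N_p$ at the two given places and $0$ elsewhere. The sum of these classes has order $N$ and is split by $E$.
\end{proof}

\section{Proof of Theorem \ref{thm:1}} \label{sec:proof_1}

Fix a finite group $G$ and set $m = |G|$. In view of \S\ref{sec:proof_2}, we also fix a finite set $\mathcal{E}$ of {\it auxiliary torsors}. Each of them is a $G$-torsor over an open subset of $\A^1_M$, for some number field $M$, and has a trivial fibre at some $M$-point. For Theorem \ref{thm:1}, take $\mathcal{E} = \emptyset$.

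\begin{proposition} \label{prop:main}
For every sufficiently large $n$, there is a $G \wr S_n$-torsor over a smooth rational $\Q$-variety $W$ with the following property. Let $L$ be a local field and $(K,E) \in H^1(L, G \wr S_n)$. Assume one of these conditions:

\vspace{0.5mm}

\noindent
{\rm (a)} $L$ is prime to $m$,

\vspace{0.5mm}

\noindent
{\rm (b)} $L$ is $p$-adic and, for every field factor $L'$ of $K$, the $G$-algebra $E \otimes_K L'$ is the fibre of an auxiliary torsor at an $L'$-point, for some embedding $M \rightarrow L'$.

\vspace{0.5mm}

\noindent
Then $(K,E)$ is the fibre at some point of $W(L)$.
\end{proposition}

\subsection{Reduction to Proposition \ref{prop:main}} \label{ssec:proof_1}

Theorem \ref{thm:1} follows from the proposition and the next lemma.

\begin{lemma} \label{lem:global}
Let $n \geq 3$ be as in Proposition \ref{prop:main}, and let $S$ be a finite set of places of a number field $k$. For $v \in S$, let $(K_v,E_v) \in H^1(k_v, G \wr S_n)$ satisfy {\rm (a)} or {\rm (b)}. Then these classes come from a class $(K,E) \in H^1(k, G \wr S_n)$ whose group is $G \wr S_n$. Moreover, $E$ is a field and $\Aut(E/k) = G$.
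\end{lemma}

\begin{proof}
For each conjugacy class of $G \wr S_n$, add to $S$ a new finite place not dividing $m$, and prescribe there the unramified homomorphism sending Frobenius into that class. For each $v$ in the enlarged set $S$, the proposition gives a point of $W(k_v)$ with the prescribed fibre. As $W$ is smooth and rational, it satisfies weak approximation. By Krasner's lemma, the fibre $(K,E)$ at a suitable point of $W(k)$ has all the prescribed localizations. Its group meets every conjugacy class of $G \wr S_n$, and so equals $G \wr S_n$.

The algebra $E$ corresponds to the transitive action of $G \wr S_n$ on $G \times \{1, \dots, n\}$, so it is a field. As $n \geq 3$, the stabilizer of a point has exactly $m$ fixed points. Hence $\Aut(E/k)$, which contains $G$, has order $m$.
\end{proof}

\subsection{Preliminary lemmas} \label{ssec:proof_2}

Our first lemma produces unramified characters from one variable.

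\begin{lemma} \label{lem:cyclic}
For $f \geq 1$, there is a finite set $\Phi_f$ of non-zero polynomials in $\Z[\zeta_f][z]$, containing $z - \zeta_f$, with the following property. For every $p$-adic field $L$ prime to $f$ and every unramified $\psi \in H^1(L, \Z/f\Z)$, there are $\gamma \in \Phi_f$ and $z_0 \in L$ with $\gamma(z_0) \in Q_f(L)$ and $\partial \gamma(z_0) = \psi$.
\end{lemma}

\begin{proof}
The torsor over $Q_f$ is defined over $\Z[1/f]$. It therefore suffices to prove the same statement for the finite fields $\F$ of characteristic prime to $f$, and to lift $z_0$.

Over $\overline{\F}$, the pull-back of this torsor along $z - \zeta_f$ is the curve $y^f = \prod_\zeta (z - \zeta)^{c_\zeta} \neq 0$, where $\zeta$ runs through the primitive $f$-th roots of unity and the $c_\zeta$ are prime to $f$. This curve is connected, and its genus and number of punctures are bounded in terms of $f$. By the Weil bound, all its twists have $\F$-points once $|\F|$ is large enough. The polynomial $z - \zeta_f$ thus works for all but finitely many $\F$.

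For each remaining $\F$, the map $\partial : Q_f(\F) \rightarrow H^1(\F, \Z/f\Z)$ is surjective, by Lang's theorem for the torus $T_{\Z/f\Z}$. If $z_0$ generates $\F$ over its prime field, every element of $Q_f(\F)$ equals $\gamma(z_0)$ for some $\gamma \in \Z[\zeta_f][z]$. We add these finitely many polynomials.
\end{proof}

The next lemma rests on two classical results. By Birch \cite{Bir64}, for each $d$ there is an integer $\Psi(d)$ such that, over every $p$-adic field (for every $p$), every diagonal form of degree $d$ in at least $\Psi(d)$ variables has a non-trivial zero. By Brauer \cite{Bra45}, over a field with this property, any forms of degrees $d_1, \dots, d_c$ in $n$ variables vanish on a common linear subspace of dimension $l$, provided $n$ exceeds a bound depending only on $d_1, \dots, d_c$, $l$ and the function $\Psi$.

\begin{lemma} \label{lem:traces}
For $c \geq 1$, there is an integer $n_1 = n_1(c,m)$ with the following property. Let $L$ be a $p$-adic field, $K$ an \'etale $L$-algebra of degree $n \geq n_1$, and $\pi \in K^\times$. There is $\xi \in \pi K^{\times m}$ with $K = L[\xi]$ and $\Tr_{K/L}(\xi^i) = 0$ for $1 \leq i \leq c$.
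\end{lemma}

\begin{proof}
Let $V$ be the subscheme of the affine space attached to $K$ which is defined by the forms $u \mapsto \Tr_{K/L}(\pi^i u^{mi})$, for $1 \leq i \leq c$. Over $\overline{L}$, write $u = (u_1, \dots, u_n)$, $\pi = (\pi_1, \dots, \pi_n)$ and $\xi_j = \pi_j u_j^m$. The equations of $V$ become $\sum_j \xi_j^i = 0$.

By the results just recalled, there is $n_1(c,m)$ such that $V$ contains an $L$-subspace of dimension $c+3$ if $n \geq n_1$. The locus where the $\xi_j$ take at most $c+2$ values has dimension $c+2$. Hence there is $u^\circ \in V(L)$ at which the $\xi_j$ take at least $c+2$ distinct non-zero values.

Fix indices $j \neq j'$. We can choose $c$ other indices whose values at $u^\circ$ are distinct and non-zero. The corresponding minor of the Jacobian matrix is a non-zero multiple of a Vandermonde determinant. So $V$ is smooth at $u^\circ$, and $u_j, u_{j'}$ are part of a system of local coordinates there. In particular, neither $\xi_j$ nor $\xi_j - \xi_{j'}$ vanishes identically on the geometric component of $V$ through $u^\circ$. By the implicit function theorem, $V(L)$ is Zariski dense in this component. There is then $u \in V(L)$ for which the $\xi_j$ are non-zero and pairwise distinct, and we take $\xi = \pi u^m$.
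\end{proof}

In the next two lemmas, $C$ is a smooth projective geometrically integral curve of genus $g$ over a local field $L$, and $o \in C(L)$.

\begin{lemma} \label{lem:padic}
Assume $L$ is $p$-adic, and let $s \in L(C)$ be a local parameter at $o$. Let $K$ be an \'etale $L$-algebra of degree $n \geq n_1(2g+1,m)$, and let $\pi \in K^\times$. There are points $x \in C(K)$, arbitrarily close to $o$, such that $s(x) \in \pi K^{\times m}$ and $x$ identifies $\Spec K$ with a divisor linearly equivalent to $no$.
\end{lemma}

\begin{proof}
Take $\xi$ as in Lemma \ref{lem:traces}, with $c = 2g+1$. By Newton's identities, its characteristic polynomial has the form
$$X^n + \sum_{j=2g+2}^n a_j X^{n-j}.$$
It is separable and $a_n \neq 0$. For $j \geq 2g+2$, the Riemann--Roch theorem gives $y_j \in L(C)$ with polar divisor $jo$. We normalize it so that $y_j = s^{-j} \eta_j(s)$ near $o$, where $\eta_j$ is a convergent power series with $\eta_j(0) = 1$. For $\lambda \in L^\times$, the function
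$$\varphi_\lambda = 1 + \sum_{j=2g+2}^n a_j \lambda^j y_j$$
has polar divisor $no$. At a point near $o$ with $s = \lambda X$, we have
$$X^n \varphi_\lambda = X^n + \sum_{j=2g+2}^n a_j X^{n-j} \eta_j(\lambda X).$$
For $\lambda = 0$, the right-hand side has the simple root $\xi$ in each factor of $K$. By the implicit function theorem, it has a root $\xi_\lambda \in K$ for small $\lambda$, and $\xi_\lambda$ tends to $\xi$ as $\lambda$ tends to $0$. Take $\lambda \in L^{\times m}$ small. Then $\lambda \xi_\lambda$ generates $K$ and lies in $\pi K^{\times m}$. The point $x \in C(K)$ near $o$ with $s(x) = \lambda \xi_\lambda$ thus embeds $\Spec K$ into the divisor of zeros of $\varphi_\lambda$. Both have degree $n$, so they are equal.
\end{proof}

Sums of squares prevent this argument from working over $\R$. There, a bound depending on the curve will be enough.

\begin{lemma} \label{lem:real}
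Assume $L = \R$, and let $N$ be a neighbourhood of $o$ in $C(\CC)$. For all sufficiently large $n$ and all $a, b \geq 0$ with $a + 2b = n$, there is a divisor on $C$ which is linearly equivalent to $no$, isomorphic to $\Spec(\R^a \times \CC^b)$, and whose complex points lie in $N \setminus \{o\}$.
\end{lemma}

\begin{proof}
We may assume that $N$ is an open disc which is stable under conjugation and meets $C(\R)$ in an arc $N_\R$. Let $J^0$ be the identity component of the group of real points of the Jacobian of $C$. Consider
$$\varphi_{a,b} : N_\R^a \times N^b \longrightarrow J^0, \qquad (x_i, y_j) \longmapsto \Big[ \sum_i x_i + \sum_j (y_j + \overline{y_j}) - (a+2b) o \Big].$$
As $N_\R$ is Zariski dense in $C$, the map $\varphi_{g,0}$ is a submersion somewhere. So is $\varphi_{0,g}$, whose restriction to $N_\R^g$ is $2 \varphi_{g,0}$. For each of these two maps, the values taken at points of submersion form a non-empty open subset of the compact connected group $J^0$. Hence there is $l$ such that every element of $J^0$ is a sum of $l$ such values.

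Let $n \geq \max(3lg, 2g+1)$. Then $a \geq lg$ or $b \geq lg$. Setting the remaining variables equal to $o$, we see that $\varphi_{a,b}$ takes the value $0$ at a point of submersion. So $\varphi_{a,b}^{-1}(0)$ contains a manifold of dimension $n-g$. It maps analytically, with finite fibres, to the real points of the linear system $|no|$, which also has dimension $n-g$. The image has non-empty interior, and so contains a reduced divisor which avoids $o$. This divisor is as required.
\end{proof}

\subsection{A torsor in two variables} \label{ssec:proof_3}

For a metacyclic pair $(\sigma, \tau)$, let $M_{\sigma,\tau}$ be the subfield of $\Q(\zeta_e)$ fixed by $\zeta_e \mapsto \zeta_e^r$. Set
$$B = \prod_{(\sigma,\tau)} \Res_{M_{\sigma,\tau}/\Q} Q_f,$$
the product being over all metacyclic pairs in $G$. This is an open subset of an affine space over $\Q$. Let $\kappa$ be its function field.

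We define a finite list of {\it models} $(B', D, \mathcal{T})$. In each of them, $B' \rightarrow B$ is finite \'etale, $D$ is a dense open subset of $B' \times \A^1$, and $\mathcal{T}$ is a $G$-torsor over $D \times \Gm$. The coordinates on $\A^1$ and $\Gm$ are called $z$ and $s$.

\vspace{1mm}

\noindent
{\it Tame models.} Let $(\sigma, \tau)$ be a metacyclic pair, $M = M_{\sigma,\tau}$, and $\gamma \in \Phi_f$. The corresponding factor of $B$ gives a tautological point $q_0 \in Q_f(B_M)$. Set $\mathcal{P}_0 = \partial q_0$ and $B' = I_{A(\mathcal{P}_0)}$, a finite \'etale cover of $B_M$. Over $B'$, we have a tautological isomorphism $\iota : \mu_e \rightarrow A(\mathcal{P}_0)$. Let $D$ be the locus where $\gamma(z)$ lies in $Q_f$. Over $D$, set
$$\mathcal{P} = \partial \big( q_0 \, \gamma(z)^h \big) = \mathcal{P}_0 + h \, \partial \gamma(z).$$
Since $\sigma^h$ commutes with $\tau$, we have $A(\mathcal{P}) = A(\mathcal{P}_0)$. We take $\mathcal{T} = [\mathcal{P}, s_\iota]$.

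\vspace{1mm}

\noindent
{\it Auxiliary models.} Given an auxiliary torsor over $U \subseteq \A^1_M$, we take $B' = B_M$ and $D = B \times_\Q U$, and we let $\mathcal{T}$ be the pull-back of the auxiliary torsor.

\vspace{1mm}

The next lemma assembles all the models into a single torsor.

\begin{lemma} \label{lem:patch}
There exist

\vspace{0.5mm}

\noindent
{\rm (1)} a dense open subset $B^\circ$ of $B$ and a smooth projective family $\mathcal{C} \rightarrow B^\circ$ of geometrically integral curves,

\vspace{0.5mm}

\noindent
{\rm (2)} a section $o$ of $\mathcal{C}$, and a function $s$, regular near $o$, which is a local parameter at $o$ on every fibre,

\vspace{0.5mm}

\noindent
{\rm (3)} a $G$-torsor $\mathcal{A}$ over a dense open subset $\Omega$ of $\mathcal{C} \times \A^1$,

\vspace{0.5mm}

\noindent
with the following property. Let $(B', D, \mathcal{T})$ be a model, $L$ a local field, and $\beta' \in B'(L)$ a point above some $\beta \in B^\circ(L)$. For all but finitely many $z \in L$, there is a neighbourhood of $o$ in $\mathcal{C}_\beta(L)$ such that, for every $x \neq o$ in it, there is $t \in L$ with
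$$(x,t) \in \Omega(L) \qquad \text{and} \qquad \mathcal{A}_{(x,t)} \cong \mathcal{T}_{(\beta', z, s(x))}.$$
\end{lemma}

\begin{proof}
Splitting each $B'$ into its connected components, we get finitely many triples $(B_i, D_i, \mathcal{T}_i)$ with $B_i$ connected. Let $\kappa_i$ be the function field of $B_i$, and let $\widehat{\mathcal{T}}_i$ be the $G$-algebra over $\kappa_i(z)((s))$ induced by $\mathcal{T}_i$.

First, embed the rational function field $\kappa_i(s,u)$ into $\kappa_i(z)((s))$ by $u = sz$. We claim that there is a $G$-algebra $\mathcal{A}_i$ over $\kappa_i(s,u)$ which induces $\widehat{\mathcal{T}}_i$ and becomes trivial over $\kappa_i(u)((s))$. The two Laurent series fields are the completions of $\kappa_i(s,u)$ at distinct discrete valuations, so weak approximation applies. For a tame model, choose $q \in Q_f(\kappa_i(s,u))$ close to $q_0 \gamma(z)^h$ in the first completion and close to $1$ in the second. Then $\mathcal{P}' = \partial q$ is isomorphic to $\mathcal{P}$ over the first completion and trivial over the second. Next, choose $q' \in Q_{A(\mathcal{P}')}(\kappa_i(s,u))$ close to $s_\iota$ and to $1$, respectively, and take $\mathcal{A}_i = [\mathcal{P}', q']$. For an auxiliary model, let $z_0$ be an $M$-point with trivial fibre. By Krasner's lemma, we may take for $\mathcal{A}_i$ the fibre of the auxiliary torsor at an element of $\kappa_i(s,u)$ which is close to $z$ and to $z_0$, respectively.

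Secondly, choose primitive elements $\alpha_i$ of the extensions $\kappa_i/\kappa$ with pairwise distinct minimal polynomials. They define distinct closed points of the closed fibre of the projective $t$-line over $\kappa[[s]]$. The complete local ring at the $i$-th point is $\kappa_i[[s,u]]$, where $u = t - \alpha_i$. Let $F_i$ be its fraction field. We use the following case of the patching theorem of Harbater and Hartmann \cite[Theorems 5.10 and 7.1]{HH10}: given $G$-algebras over the fields $F_i$ which become trivial over $\kappa_i((u))((s))$, there is a $G$-algebra over $\kappa((s))(t)$ which induces all of them.\footnote{One patches them with the trivial $G$-algebra on the complement of the chosen points.} We apply this to the algebras $\mathcal{A}_i \otimes F_i$. The substitution $u = sz$ embeds $F_i$ into $\kappa_i(z)((s))$. Hence we get a $G$-algebra $\mathcal{A}$ over $\kappa((s))(t)$ such that, for every $i$,
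\begin{equation} \label{eq:patch}
\mathcal{A} \ \text{ induces } \ \widehat{\mathcal{T}}_i \ \text{ under } \ \kappa((s))(t) \longrightarrow \kappa_i(z)((s)), \quad t \longmapsto \alpha_i + sz.
\end{equation}

Thirdly, we descend to a curve. Let $X$ be the quotient by $G$ of the variety of tuples $(x_\nu)_{\nu \in G}$ with pairwise distinct entries. It is smooth and affine, and we fix a closed embedding into an affine space. As \'etale algebras over infinite fields are monogenic, $\mathcal{A}$ is the fibre of the natural $G$-torsor over $X$ at some point. Write the coordinates of this point as $p_l(t)/p_0(t)$, with $p_0, p_l \in \kappa[[s]][t]$. That the point lies on $X$ is expressed by finitely many polynomial equations in the coefficients of these polynomials. By Greenberg's theorem \cite{Gre66}, a solution in $\kappa[[s]]$ of such a system is an $s$-adic limit of solutions which are algebraic over $\kappa(s)$. A small change of the coefficients moves the images of our point in the spaces $X(\kappa_i(z)((s)))$ only slightly, and so preserves \eqref{eq:patch}, by Krasner's lemma. We may therefore assume that $\mathcal{A}$ is defined over $\kappa(C)(t)$, where $\kappa(C) \subseteq \kappa((s))$ is a finite extension of $\kappa(s)$. Here $C$ is a smooth projective curve over $\kappa$ with a $\kappa$-point $o$ at which $s$ is a local parameter. In particular, $C$ is geometrically integral. Spreading out gives the objects in (1), (2) and (3). We may assume that each $\alpha_i$ is regular above $B^\circ$, and we replace each $D_i$ by its part above $B^\circ$.

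Finally, consider the smooth variety $V = D_i \times_{B^\circ} \mathcal{C}$, and identify $D_i$ with the divisor $x = o$ in $V$. Over a dense open subset of $V$, we have two $G$-torsors, whose fibres at $(\beta', z, x)$ are
$$\mathcal{A}_{(x, \, \alpha_i(\beta') + s(x) z)} \qquad \text{and} \qquad (\mathcal{T}_i)_{(\beta', z, s(x))}.$$
The completion of the function field of $V$ along $D_i$ is $\kappa_i(z)((s))$. By \eqref{eq:patch}, the scheme of isomorphisms between the two torsors has a point over this field. The normalization of $V$ in this scheme thus contains a divisor which maps birationally to $D_i$, and at whose generic point it is \'etale over $V$. Consequently, there are a dense open subset $D_i^\circ$ of $D_i$ and an \'etale morphism $V' \rightarrow V$, with a section over $D_i^\circ$, such that both torsors are defined and isomorphic on the complement of the preimage of $D_i$ in $V'$.

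If $(\beta', z) \in D_i^\circ(L)$, the inverse function theorem shows that $(\beta', z, x)$ lifts to $V'(L)$ for all $x$ close to $o$. For $x \neq o$, the element $t = \alpha_i(\beta') + s(x) z$ is then as required. It remains to shrink $B^\circ$ so that every $D_i^\circ \rightarrow B_i$ is surjective above $B^\circ$. Then $(\beta', z)$ lies in $D_i^\circ$ for all but finitely many $z$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:main}} \label{ssec:proof_4}

Keep the notation of Lemma \ref{lem:patch}, let $g$ be the genus of the fibres of $\mathcal{C}$, and let $n \geq \max(2g+1, n_1(2g+1,m))$. Let $W$ be the variety of triples $(\beta, Z, t)$, where $\beta \in B^\circ$, where $Z$ is a reduced effective divisor on $\mathcal{C}_\beta$ linearly equivalent to $no$, and where $t$ is a function on $Z$ whose graph lies in $\Omega$.

The pairs $(\beta, Z)$ form an open subset of the projectivization of a vector bundle over $B^\circ$, and $W$ is an open subset of a vector bundle of rank $n$ over this. We will see below that $W$ is not empty. So $W$ is smooth and rational over $\Q$. The divisors $Z$ form an \'etale cover of $W$ of degree $n$, and $\mathcal{A}$ pulls back to a $G$-torsor over this cover. This is our $G \wr S_n$-torsor.

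Let $L$ and $(K,E)$ be as in the proposition. Write $K = \prod_j L_j$ as a product of fields, and set $E_j = E \otimes_K L_j$.

First, assume that $L$ is $p$-adic, and let $\pi_j$ be a uniformizer of $L_j$. We claim that there is $\beta \in B^\circ(L)$ such that the following holds for every $j$:

\vspace{2mm}

\noindent
($*$) {\it there are a model $(B', D, \mathcal{T})$, a point $\beta' \in B'(L_j)$ above $\beta$, and infinitely many $z \in L_j$, such that $\mathcal{T}_{(\beta', z, a)} \cong E_j$ for all $a \in \pi_j L_j^{\times m}$.}

\vspace{2mm}

In case (b), any $\beta$ will do, by Krasner's lemma and the definition of the auxiliary models.

In case (a), we choose the components of $\beta$ as follows. Let $(\sigma, \tau)$ be a metacyclic pair and $L'$ a field factor of $M_{\sigma,\tau} \otimes_\Q L$. The cyclotomic character modulo $e$ of $L'$ is unramified, with values in $\langle r \rangle$. It can thus be written as $r^{\chi_0}$, with $\chi_0 \in H^1(L', \Z/f\Z)$ unramified. By Lemma \ref{lem:cyclic}, the set of $q \in Q_f(L')$ with $\partial q = \chi_0$ is not empty, and it is open. Doing this for all pairs and all factors, we get a non-empty open subset of $B(L)$. We take $\beta$ in its intersection with $B^\circ(L)$.

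Fix $j$. By \S\ref{ssec:prelim_2}, the algebra $E_j$ is given by \eqref{eq:tame} with $a = \pi_j$, for some pair $(\sigma, \tau)$, some $\iota$, and an unramified character $\chi$ such that $r^\chi$ is the cyclotomic character modulo $e$ of $L_j$. In particular, $M_{\sigma,\tau}$ embeds into $L_j$. Such an embedding makes $L_j$ an extension of one of the fields $L'$ above, and we restrict the corresponding $\chi_0$ to $L_j$. Then $\chi - \chi_0$ is unramified and $r^{\chi - \chi_0} = 1$. Hence $\chi = \chi_0 + h \psi$ with $\psi \in H^1(L_j, \Z/f\Z)$ unramified. By Lemma \ref{lem:cyclic}, there is $\gamma \in \Phi_f$ such that $\partial \gamma(z) = \psi$ for all $z$ in a non-empty open subset of $L_j$. Consider the tame model attached to $(\sigma, \tau)$ and $\gamma$. The point $\beta$, the embedding of $M_{\sigma,\tau}$ and $\iota$ define a point $\beta' \in B'(L_j)$. For $z$ as above, the torsor $\mathcal{T}_{(\beta', z, a)}$ is given by \eqref{eq:tame}, and its class only depends on $a$ modulo $e$-th powers. This proves ($*$).

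Now, for each $j$, choose $z$ as in ($*$) outside the finite set excluded in Lemma \ref{lem:patch}. Apply Lemma \ref{lem:padic} to the curve $\mathcal{C}_\beta$ and to $\pi = (\pi_j)_j$. We get a point $x = (x_j)_j \in \mathcal{C}_\beta(K)$, as close to $o$ as we wish, with $s(x_j) \in \pi_j L_j^{\times m}$, which identifies $\Spec K$ with a divisor $Z$ linearly equivalent to $no$. By Lemma \ref{lem:patch} and ($*$), there are $t_j \in L_j$ with $(x_j, t_j) \in \Omega(L_j)$ and $\mathcal{A}_{(x_j, t_j)} \cong E_j$. The fibre at $(\beta, Z, (t_j)_j) \in W(L)$ is then $(K,E)$.

Next, assume $L = \R$. We fix $\beta \in B^\circ(\R)$, independently of $n$ and $(K,E)$. For $\sigma \in G$ with $\sigma^2 = 1$, consider the tame model attached to $(\sigma, 1)$ and $z - \zeta_f$. Here $B' = B$. If $\sigma = 1$, the torsor $\mathcal{T}$ is trivial. Otherwise, it is induced from the double cover $y^2 = q_0 (z+1)$. Hence every $G$-algebra over $\R$ equals $\mathcal{T}_{(\beta, z, a)}$, for one of these models, for infinitely many $z$, and for all $a$. There are only finitely many such algebras. Applying Lemma \ref{lem:patch} over $\R$ and over $\CC$, we get a neighbourhood $N$ of $o$ in $\mathcal{C}_\beta(\CC)$ with two properties:

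\vspace{0.5mm}

\noindent
{\rm (1)} for every $x \in N \setminus \{o\}$, there is $t \in \CC$ with $(x,t) \in \Omega(\CC)$,

\vspace{0.5mm}

\noindent
{\rm (2)} for every real $x \in N \setminus \{o\}$, every $G$-algebra over $\R$ equals $\mathcal{A}_{(x,t)}$ for some $t \in \R$.

\vspace{0.5mm}

\noindent
If $n$ exceeds a bound depending only on $(\mathcal{C}_\beta, o, N)$, Lemma \ref{lem:real} gives a divisor $Z \cong \Spec K$ linearly equivalent to $no$ and supported in $N \setminus \{o\}$. By (1) and (2), we can choose $t$ so that the fibre at $(\beta, Z, t)$ is $(K,E)$.

Finally, $W$ has real points, hence is not empty, and this settles the case $L = \CC$. All the lower bounds we imposed on $n$ depend only on $G$ and $\mathcal{E}$. This proves Proposition \ref{prop:main}, and so Theorem \ref{thm:1}. \qed

\section{Proof of Theorem \ref{thm:2}} \label{sec:proof_2}

The primes which lie under several places of $k$ will be handled by the following auxiliary torsors.

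\begin{lemma} \label{lem:wild}
Let $P$ be a non-trivial finite $p$-group. There are a number field $M$ and a $P$-torsor over an open subset of $\A^1_M$, with a trivial fibre at some $M$-point, such that the following holds. For every $p$-adic field $L \supseteq M$ with sufficiently large residue field, the fibre at some $L$-point has group $P$.
\end{lemma}

\begin{proof}
Let $d$ be the minimal number of generators of $P$, and let $a_1, \dots, a_d$ be distinct roots of unity of order prime to $p$. By the Riemann existence theorem, there is a connected Galois cover of $\PP^1_{\overline{\Q}}$ with group $P$, unramified outside $a_1, \dots, a_d, \infty$. Its quotient by the Frattini subgroup of $P$ has group $(\Z/p\Z)^d$, and so is obtained by extracting $p$-th roots of $z - a_1, \dots, z - a_d$. Let $M$ be a number field, containing $\zeta_p$ and the $a_i$, over which the cover, the action of $P$, these roots, and one unramified point of the cover are defined. The fibre at $z \in L \setminus \{a_1, \dots, a_d\}$ has group $P$ as soon as none of the products
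$$\varphi(z) = \prod_{i=1}^d (z - a_i)^{c_i} \qquad (0 \leq c_i < p, \ \text{not all } c_i \text{ zero})$$
is a $p$-th power in $L$.

Let $\pi$ be a uniformizer of $L$, and assume that the residue field $\F$ has more than $d p^d$ elements. The $a_i$ are distinct in $\F$, so each $\varphi'/\varphi = \sum_i c_i/(z - a_i)$ has at most $d-1$ zeros in $\F$. Hence there is an integer $z_0$ of $L$ at which all the $\varphi$ and $\varphi'$ are units. For each $\varphi$, as $y$ runs through representatives of $\F$, the units $\varphi(z_0 + \pi y)$ are congruent modulo $\pi$ and pairwise incongruent modulo $\pi^2$. But two $p$-th powers of units which are congruent modulo $\pi$ are congruent modulo $\pi^2$. Each $\varphi$ thus rules out at most one $y$, and some $y$ remains.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
First, assume (1). Let $p$ be a prime divisor of $|G|$ which lies under only one place of $k$, let $P$ be a Sylow $p$-subgroup of $\Aut(E/k)$, and set $F = E^P$. By Lemma \ref{lem:adequate}, there is a place $v$ of $k$, not above $p$, such that $[E:k]_p$ divides $[E_w:k_v]$ for all $w \mid v$. The local degrees of $F$ above $v$ add up to $[F:k]$, so some place $u \mid v$ of $F$ satisfies $[F_u:k_v]_p \leq [F:k]_p$. For $w \mid u$, it follows that $|P|$ divides $[E_w:F_u]$, that is, $\Gal(E_w/F_u) = P$.

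If $v$ is archimedean, then $P$ is cyclic and satisfies Liedahl's condition with $\tau = 1$. Otherwise, $E_w/F_u$ is tamely ramified. So $P$ is generated by a generator $\tau$ of inertia, of order $e$ say, and a lift $\sigma$ of Frobenius. We have $\sigma \tau \sigma^{-1} = \tau^r$, where $r$ is the norm of $u$. The map $\zeta_e \mapsto \zeta_e^r$ is a power of the Frobenius element of $v$ in $\Gal(k(\zeta_e)/k)$. This proves (2).

Now, assume (2). For each prime $p$ dividing $2|G|$, let $P$ be a Sylow $p$-subgroup of $G$. We attach to $p$ two finite places $v$ of $k$, with no place used twice. For each of them, we define a field $K_v$ of degree $n$ over $k_v$ and a $G$-algebra $E_v$ over $K_v$ with group $P$.

Suppose that $P$ satisfies Liedahl's condition, with generators $\sigma, \tau$ and integers $e, r$. By Chebotarev's theorem, infinitely many places $v$ have norm congruent to $r$ modulo $e$. Choose two which do not divide $|G|$, and let $K_v/k_v$ be totally ramified of degree $n$. Formula \eqref{eq:tame}, with $a$ a uniformizer of $K_v$ and $\chi$ the unramified character sending Frobenius to $1$, defines $E_v$. The pair $(K_v, E_v)$ satisfies condition (a) of Proposition \ref{prop:main}.

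Suppose that $P$ does not satisfy Liedahl's condition. By (2), we may choose two places $v$ above $p$. Take $M$ and the $P$-torsor from Lemma \ref{lem:wild}, and put the induced $G$-torsor into $\mathcal{E}$. Let $K_v$ be the unramified extension of a compositum $k_v M$ which has degree $n$ over $k_v$. If $n$ is a sufficiently large multiple of $[k_v M : k_v]$, the lemma provides $E_v$, and $(K_v, E_v)$ satisfies condition (b).

For $n$ sufficiently large and divisible, Lemma \ref{lem:global} yields a field $E$ of degree $n|G|$ over $k$, with $\Aut(E/k) = G$ and with these localizations. If $v$ is attached to $p$, then $[E_w:k_v] = n |G|_p$ for every $w \mid v$. The criterion of Lemma \ref{lem:adequate} thus holds at the primes dividing $|G|$. At any other prime, it holds with the two places attached to $2$. Hence $E/k$ is adequate.

If all Sylow subgroups of $G$ satisfy Liedahl's condition, then $\mathcal{E}$ is empty and no divisibility condition on $n$ occurs. Theorem \ref{thm:1}(2) then provides $E$ for every $n \geq n_0(G)$.
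\end{proof}

\begin{remark}
The answer in Theorem \ref{thm:2} depends strongly on $k$. The dihedral group of order $8$ is the automorphism group of an adequate extension of $\Q$, but of no adequate extension of $\Q(\sqrt{-1})$. On the other hand, all decomposition groups of $k = \Q(\sqrt{13}, \sqrt{17})$ over $\Q$ are cyclic, so every prime number lies under at least two places of $k$. Hence every finite group is the automorphism group of a maximal subfield of a division algebra with center $k$. No number field has the corresponding property for Galois maximal subfields. Indeed, by Lemma \ref{lem:adequate}, a non-trivial $p$-group which occurs is a Galois group over a completion of $k$, and so is generated by at most $[k:\Q]+2$ elements.
\end{remark}

\end{document}
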